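\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{booktabs,tabularx}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{E}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OS}{\mathcal{OS}}

\title{Optimal Stopping and Concavity of Consumption Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
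For every standard utility function and every stochastic process of discounted returns, I determine whether consumption is concave in wealth in all optimal saving problems with those two primitives. It is if and only if the value of optimally stopping the cumulative discounted return does not exceed an explicit threshold that depends only on utility. The horizon may be infinite, and neither prudence nor higher-order differentiability is assumed. Up to the threshold, consumption is jointly concave in wealth, the income process, and borrowing limits. Beyond it, I obtain the sharp bound on convexity. For non-HARA utility with concave inverse absolute prudence, the threshold is one. Conditional impatience in all future states can therefore be replaced by a weaker and exact condition: a risk-neutral agent would be willing to consume today.
\end{abstract}

\section{Introduction}

When the consumption function is concave, poorer households spend a larger share of an extra dollar. The distribution of wealth then matters for aggregate spending and for the effect of transfers \citep{KaplanViolante2022}. It is therefore useful to know when optimal saving implies concavity.

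\citet{CarrollKimball1996} prove that hyperbolic absolute risk aversion (HARA) is sufficient, and \citet{Toda2021} proves that it is necessary if discount factors $\beta_t$ and gross returns $R_t$ are arbitrary. Impatience allows more preferences. Building on \citet{Suen2011}, \citet{Toda2026} considers finite-horizon problems that satisfy \emph{conditional impatience}, meaning that $\E_t[\beta_{t+1}R_{t+1}]\le1$ at all dates and in all states. His main theorem states that a smooth and prudent utility function yields concave consumption in all such problems if and only if inverse absolute prudence, $-u''/u'''$, is concave.

A single patient spell, however distant or unlikely, puts a model outside this theorem. Yet standard models with stochastic discounting or returns restrict only the long-run growth of discounted returns and allow such spells \citep{MaStachurskiToda2020}. Given a utility function, which processes of discounted returns guarantee that consumption is concave today?

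I answer this question by comparing two numbers. The first is
\begin{equation*}
\Lambda=\sup_{\sigma\ge1}\E\left[\prod_{t=1}^{\sigma}\beta_tR_t\right],
\end{equation*}
where $\sigma$ ranges over bounded stopping times. It is the value of a unit of saving to a risk-neutral agent who chooses when to spend it. The second is a threshold $\lambda^*(u)$ computed from the utility function. Theorem~\ref{thm:main} shows that consumption is concave in every problem with the given discounted returns if and only if $\Lambda\le\lambda^*(u)$. Conditional impatience implies $\Lambda\le1$, and concave inverse absolute prudence corresponds to $\lambda^*(u)\ge1$, so Toda's theorem is a special case.

The characterization also has weaker assumptions and a stronger conclusion. It covers infinite horizons without any Markov structure. It assumes only that marginal utility decreases continuously from infinity to zero. It yields concavity jointly in wealth, the whole income process, and the whole process of borrowing limits. When the criterion fails, Theorem~\ref{thm:bound} gives the exact amount of convexity that can arise.

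The proof does not use backward induction, which would need future consumption functions to be concave. Instead, I compare the optimal plan at average resources with the average of two optimal plans. If the former saves more today, I record when the extra saving is spent. This defines a randomized stopping time, and Euler inequalities at that time reduce the dynamic problem to a static inequality. For necessity, I make consumption at a given stopping time so expensive that all other future dates become negligible.

Section~\ref{sec:model} contains the model, the main theorem, an example, and a comparison with earlier work. Section~\ref{sec:beyond} studies what happens beyond the threshold, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{Optimal saving and concavity of consumption}\label{sec:model}

\subsection{Optimal saving problem}

The model is that of \citet{Toda2026}, except that the horizon $T\in\{1,2,\dots,\infty\}$ may be infinite. Given $w_0=w$, the agent solves
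\begin{subequations}\label{eq:os}
\begin{align}
&\text{maximize} && \E\sum_{t=0}^TB_tu(c_t) \label{eq:obj}\\
&\text{subject to} && c_t\in C,\quad c_t\le w_t+b_t,\\
&&& w_{t+1}=R_{t+1}(w_t-c_t)+Y_{t+1},
\end{align}
\end{subequations}
where $B_t\coloneqq\prod_{j=1}^t\beta_j$. Discount factors $\beta_t>0$, gross returns $R_t>0$, income $Y_t\ge0$, borrowing limits $b_t\in[0,\infty]$, and consumption plans are adapted to a filtration $\{\cF_t\}$ with $\cF_0$ trivial. If $T<\infty$, then $b_T=0$.

\begin{asmp}[Utility]\label{asmp:u}
The set $C\subset\R$ is an open interval, $u:C\to\R$ is differentiable, and $\phi\coloneqq u'$ is a strictly decreasing bijection from $C$ onto $(0,\infty)$.
\end{asmp}

I maintain this assumption throughout. A plan is \emph{admissible} if it satisfies the constraints and $\E\sum_tB_tu(c_t)^-<\infty$. It is \emph{optimal} if it maximizes \eqref{eq:obj} among admissible plans and has a finite value. By strict concavity there is at most one optimal plan.

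The \emph{consumption function} $c(w,Y,b)$, or $c(w)$ when $Y=\{Y_t\}$ and $b=\{b_t\}$ are fixed, is optimal consumption at date $0$. Concavity means that the concavity inequality holds whenever the three problems involved have optimal plans. Every later history starts a continuation problem of the form \eqref{eq:os}, so the results apply at each history with conditional probabilities.

Define the price of date-$t$ consumption and the \emph{cumulative discounted return} by
\begin{equation*}
q_t\coloneqq\prod_{j=1}^tR_j^{-1},\qquad M_t\coloneqq\frac{B_t}{q_t}=\prod_{j=1}^t\beta_jR_j.
\end{equation*}
I assume $\E M_t<\infty$ for every $t$, although only the necessity proofs use this. Given the process $M=\{M_t\}$ and its filtration, let $\OS(M)$ be the class of all problems \eqref{eq:os} with cumulative discounted return $M$. So that the class contains risk even when $M$ is deterministic, the primitives may also depend on one independent, possibly biased, coin toss observed at date $1$.

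\subsection{Main results}

I summarize the environment and the utility function by one number each.

\begin{defn}[Value of waiting]
The \emph{value of waiting} is
\begin{equation*}
\Lambda\coloneqq\sup\{\E M_\sigma:\sigma\text{ is a bounded stopping time},\ 1\le\sigma\le T\}\in(0,\infty].
\end{equation*}
\end{defn}

This is a standard optimal stopping problem \citep{Snell1952}. Conditioning on the coin toss shows that the toss does not change $\Lambda$.

Call $u$ \emph{regular} if $u''$ exists, is negative, and is locally Lipschitz, and $u'''>0$ on the set $C_0$ where $u'''$ exists. The set $C\setminus C_0$ then has measure zero. For regular $u$ and $x\in C_0$, define
\begin{equation*}
\psi(x)\coloneqq-\frac{u''(x)}{u'''(x)},\qquad \Phi(\phi(x))\coloneqq\frac{u''(x)^2}{u'''(x)}.
\end{equation*}
Here $\psi$ is the inverse of absolute prudence \citep{Kimball1990}, and $\Phi$ is a function of marginal utility. The least concave majorant of $\Phi$ on $(0,\infty)$ is
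\begin{equation}
\hat\Phi(m)=\sup\{\pi\Phi(m_1)+(1-\pi)\Phi(m_2):\pi m_1+(1-\pi)m_2=m\}, \label{eq:hat}
\end{equation}
where $\pi\in(0,1)$ and $m_1,m_2\in\phi(C_0)$. It is either finite everywhere or identically infinite. In the first case it is positive and concave, so $\hat\Phi(m)/m$ is nonincreasing. Hence
\begin{equation*}
\Phi_\lambda(m)\coloneqq\lambda\hat\Phi(m/\lambda)
\end{equation*}
is nondecreasing and continuous in $\lambda>0$. Let $\Phi_\infty\coloneqq\lim_{\lambda\to\infty}\Phi_\lambda$.

\begin{defn}[Concavity threshold]
For regular $u$, the \emph{concavity threshold} is
\begin{equation*}
\lambda^*(u)\coloneqq\sup\{\lambda>0:\Phi_\lambda(m)\le\Phi(m)\text{ for all }m\in\phi(C_0)\},
\end{equation*}
with $\sup\emptyset=0$. Set $\lambda^*(u)=\infty$ if $u$ is quadratic, and $\lambda^*(u)=0$ if $u$ is neither regular nor quadratic.
\end{defn}

The main result compares the two numbers.

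\begin{thm}[Concavity characterization]\label{thm:main}
For every $u$ satisfying Assumption~\ref{asmp:u} and every process $M$, with a finite or infinite horizon, the following statements are equivalent.
\begin{enumerate}
\item\label{item:w} Consumption is concave in wealth in every problem in $\OS(M)$.
\item\label{item:joint} For all discount factors and returns with cumulative discounted return $M$, consumption is jointly concave in $(w,Y,b)$.
\item\label{item:crit} $\Lambda\le\lambda^*(u)$.
\end{enumerate}
If $C=(0,\infty)$, the equivalence remains true when \ref{item:w} is restricted to problems without borrowing.
\end{thm}

Statement \ref{item:joint} implies, for example, that consumption is jointly concave in wealth and a scale factor on future income. It also implies that successive equal increases in a credit limit have diminishing effects on consumption.

The next proposition locates the known preference classes on the scale $\lambda^*$. Recall that $u$ is HARA if $-u'/u''$ is affine.

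\begin{prop}[Values of the threshold]\label{prop:values}\leavevmode
\begin{enumerate}
\item\label{item:one} $\lambda^*(u)\ge1$ if and only if either $u$ is quadratic, or $u$ is three times continuously differentiable with $u''<0<u'''$ and $\psi$ is concave.
\item\label{item:inf} $\lambda^*(u)>1$ if and only if $u$ is HARA with $u'''\ge0$, in which case $\lambda^*(u)=\infty$.
\end{enumerate}
\end{prop}

\begin{cor}[Exact impatience condition]\label{cor:exact}
Suppose $u$ is three times continuously differentiable with $u''<0<u'''$, $\psi$ is concave, and $u$ is not HARA. Then consumption is concave in every problem in $\OS(M)$ if and only if $\E M_\sigma\le1$ for every bounded stopping time $\sigma\le T$.
\end{cor}

Theorem~\ref{thm:main} settles every restriction on discounted returns at once: a family of processes $M$ guarantees concavity exactly when $\lambda^*(u)$ is at least the supremum of $\Lambda$ over the family. Under conditional impatience, $M$ is a supermartingale, so $\Lambda=\E M_1\le1$, with equality for $M\equiv1$. The resulting class is $\lambda^*(u)\ge1$, which gives the main theorem of \citet{Toda2026}. Without any restriction the class is $\lambda^*(u)=\infty$, which gives the HARA characterization. The following example shows that there is a continuum of other classes.

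\begin{exmp}[Intermediate thresholds]
Fix $\theta\in[0,1]$ and let
\begin{equation*}
\Phi(m)\coloneqq\min\left\{\frac m2,\frac{m+1}4\right\}-\frac{1-\theta}4(1-|m-2|)^+.
\end{equation*}
Put $h(m)\coloneqq\exp\int_1^m\diff y/\Phi(y)$ and $\phi^{-1}(m)\coloneqq\int_m^\infty\diff y/h(y)$. Since $0<\Phi(m)\le m/2$, we have $h(m)\ge m^2$ for $m\ge1$ and $h(m)\le m^2$ for $m\le1$. Thus Assumption~\ref{asmp:u} holds with $C=(0,\infty)$. Moreover, $\phi'=-h(\phi)$ and $\phi''=h(\phi)^2/\Phi(\phi)$, so $u$ is regular and generates this $\Phi$. We have $\Phi_\lambda(m)=\min\{m/2,(m+\lambda)/4\}$, which lies below $\Phi$ if and only if $\lambda\le\theta$. Hence $\lambda^*(u)=\theta$.
\end{exmp}

\subsection{An analytical example with patient spells}\label{subsec:example}

Let $T=\infty$ and $R_t=1$. Suppose $\beta_1$ is known, $\beta_2,\beta_3,\dots$ are independent copies of an integrable random variable $\beta>0$, and the agent learns $\beta_{t+1}$ at date $t$. Then
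\begin{equation}
\Lambda\le1\iff\E\max\{\beta_1,\beta\}\le1. \label{eq:reservation}
\end{equation}
To see this, let $\beta_1L_n$ be the value of waiting with $\sigma\le n+1$. Then $L_0=1$, $L_{n+1}=\E\max\{1,\beta L_n\}$, and $L_n\uparrow L\coloneqq\Lambda/\beta_1$. The right-hand inequality in \eqref{eq:reservation} gives $L_n\le1/\beta_1$ by induction. Conversely, if $L\le1/\beta_1$, then $1=\E\max\{1/L,\beta\}\ge\E\max\{\beta_1,\beta\}$.

Now let $\beta$ take the values $0.8$, $0.98$, and $1.1$ with equal probabilities, so that $\E\beta=0.96$. Conditional impatience fails a third of the time. Nevertheless, \eqref{eq:reservation} gives $\Lambda\le1$ when $\beta_1=0.8$. In that state, concave inverse absolute prudence guarantees concave consumption for all income processes and borrowing limits.

When $\beta_1=0.98$, we have $\E M_t=0.98\times0.96^{t-1}<1$ for every $t\ge1$, so the agent is impatient at each fixed horizon. But $\E\max\{0.98,\beta\}=1.02$, so $\Lambda>1$. Thus deterministic dates cannot replace the stopping times in Corollary~\ref{cor:exact}. Section~\ref{subsec:single} gives a utility function with concave $\psi$ for which consumption is not concave in this state.

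\subsection{Related literature}

Table~\ref{tab:lit} lists the closest results.

\begin{table}[!htb]
\centering
\caption{Conditions for concave consumption.}\label{tab:lit}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}*{4}{>{\raggedright\arraybackslash}X}@{}}
\toprule
Result & Environment & Key condition & Concavity in\\
\midrule
\citet{CarrollKimball1996}; \citet{Toda2021} & Finite horizon; unrestricted & iff HARA & Wealth\\
\citet{MaStachurskiToda2020} & Infinite horizon; Markov & Preservation condition, verified for power utility & Wealth\\
\citet{Suen2011} & Finite horizon; constant $\beta$, $R$; $\beta R\le1$ & Concave $\psi$ suffices & Assets and one income component\\
\citet{Toda2026} & Finite horizon; conditional impatience & iff concave $\psi$ & Wealth\\
\midrule
Theorem~\ref{thm:main} & Any horizon; any given process $M$ & iff $\Lambda\le\lambda^*(u)$ & Wealth, income process, and borrowing limits\\
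\bottomrule
\end{tabularx}
\end{table}

The static part of my argument follows earlier work. The marginal-utility aggregator, the function $\Phi$, and the Cauchy--Schwarz step come from \citet{Suen2011} and \citet{Toda2021,Toda2026}. The technique goes back to \citet[\S3.16]{HLP1952}; see also \citet{BenTalTeboulle1986}. Lemma~\ref{lem:agg} adapts it to weights of any given total mass. \citet[Theorem~3.1]{PalesPasteczka2021} show that convexity of a quasi-arithmetic mean forces its generator to be smooth. Lemma~\ref{lem:reg} is a result of the same kind for weights that need not sum to one.

The dynamic part differs from the sufficiency proofs in the table, which pass concavity from one date to the preceding one. Under perfect foresight and free borrowing, \citet[Appendix~A.3]{Toda2026} already works with cumulative discounted returns. The Euler inequality in Lemma~\ref{lem:euler} is a form of the familiar supermartingale property of $M_tu'(c_t)$ \citep{ChamberlainWilson2000}. Optimal stopping also appears in the duality theory of borrowing constraints \citep{ElKarouiJeanblanc1998}. I am not aware of an earlier use of it to characterize the curvature of consumption.

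\section{Consumption beyond the threshold}\label{sec:beyond}

\subsection{A sharp bound on convexity}

If $\Lambda>\lambda^*(u)$, the marginal propensity to consume can rise with wealth. Because consumption functions can have kinks, I measure the rise by asking which concave transformations restore concavity.

\begin{thm}[Sharp curvature bound]\label{thm:bound}
Let $u$ be regular, and let $f:C\to\R$ be twice continuously differentiable with $f'>0$ and $f''\le0$. Then $f\circ c$ is concave in wealth in every problem in $\OS(M)$ if and only if
\begin{equation}
-\frac{f''(x)}{f'(x)}\ge\frac1{\psi(x)}\left(1-\frac{\Phi(\phi(x))}{\Phi_\Lambda(\phi(x))}\right)\quad\text{for all }x\in C_0, \label{eq:bound}
\end{equation}
where $1/\infty=0$. In that case $f\circ c$ is jointly concave in $(w,Y,b)$.
\end{thm}

Thus $\Lambda$ is the only feature of $M$ that matters for worst-case curvature. The bound has a simple form when $\lambda^*(u)\ge1$, so that $\hat\Phi=\Phi$, and $1\le\Lambda<\infty$. Differentiating $\phi(f(x))=\phi(x)/\Lambda$ twice shows that this $f$ satisfies \eqref{eq:bound} with equality, and it is concave because $\Phi_\Lambda\ge\Phi$. Therefore
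\begin{equation*}
w\mapsto\phi^{-1}\left(\frac{\phi(c(w))}{\Lambda}\right)
\end{equation*}
is always concave, and every $f$ in Theorem~\ref{thm:bound} with this property is at least as concave. In words, concavity returns once marginal utility is deflated by the value of waiting.

\subsection{Necessity in a single problem}\label{subsec:single}

As in \citet{Toda2026}, the necessity results above restrict the product $\beta_tR_t$ and let its two factors vary. If both processes are given, $\Lambda\le\lambda^*(u)$ remains sufficient, but I do not claim that it is necessary for every utility function. For some utility functions, however, a single problem without income detects whether $\Lambda>1$.

\begin{prop}[A test problem]\label{prop:test}
Let $C=(0,\infty)$, and suppose $\phi(kx)/\phi(x)\to1$ as $x\downarrow0$ for every $k>0$. Fix any processes $\{\beta_t\}$ and $\{R_t\}$, set $Y=b=0$, and suppose an optimal plan exists for every $w>0$. If consumption is concave in wealth, then $\Lambda\le1$.
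\end{prop}

The proposition applies to $u'(x)=\log(1+1/x)$, the utility function in the deterministic counterexample of \citet[\S2.3]{Toda2026}. Its inverse absolute prudence $\psi(x)=x(x+1)/(2x+1)$ is concave. For this utility, consumption in the test problem is therefore concave \emph{if and only if} $\Lambda\le1$. Since $\Lambda\ge\E[\beta_1R_1]$, it follows that conditional impatience is necessary as well as sufficient for concavity at all histories simultaneously.

In the three-point example of Section~\ref{subsec:example}, consumption in the test problem lies in $[0,w]$, this utility is bounded there, and $\E\sum_tB_t<\infty$. Optimal plans exist by compactness and are positive by the Inada condition. The consumption function is thus concave when $\beta_1=0.8$ and is not concave when $\beta_1=0.98$ or $1.1$.

\section{Conclusion}\label{sec:conclusion}

Discounted returns guarantee concave consumption exactly when the value of waiting is at most the concavity threshold of the utility function. The known characterizations by concave inverse absolute prudence and by HARA correspond to thresholds of at least one and of infinity. Future patience is compatible with concavity today as long as the option to wait for it is not worth too much. When it is worth more, the same option value determines how convex consumption can be.

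\appendix

\section{Proofs}

For $p\in\R_{++}^N$ and $x\in C^N$, define the aggregator
\begin{equation*}
\cA_p(x)\coloneqq\phi^{-1}\left(\sum_{n=1}^Np_n\phi(x_n)\right).
\end{equation*}
Say that $f:C\to\R$ \emph{passes the two-state test at $\lambda$} if $s\mapsto f(\cA_p(x+vs))$ is concave on its domain for all $x\in C^2$ and $p,v\in\R_{++}^2$ with $p_1+p_2=\lambda$. Section~\ref{subsec:agg} analyzes this test, and Section~\ref{subsec:mainproof} connects it to the saving problem.

\subsection{Aggregation lemmas}\label{subsec:agg}

\begin{lem}[Automatic regularity]\label{lem:reg}
If the identity function passes the two-state test at some $\lambda>0$, then $u$ is regular or quadratic.
\end{lem}

\begin{proof}
Letting $v_2\downarrow0$ in the test shows that
\begin{equation*}
h_{p,r}(x)\coloneqq\phi^{-1}(p\phi(x)+r)
\end{equation*}
is concave on $C$ for all $p\in(0,\lambda)$ and $r>0$. By taking limits, the same holds for $r=0$.

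Fix $d>0$ with $e^{-d}<\lambda$. The function $X(\ell)\coloneqq\phi^{-1}(e^{-\ell})$ is an increasing homeomorphism from $\R$ onto $C$. For $\delta\in(0,1]$, put
\begin{equation*}
k_\delta(\ell)\coloneqq\log\frac{X(\ell+\delta)-X(\ell)}{\delta}.
\end{equation*}
For $y\ge d$, the difference $k_\delta(\ell+y)-k_\delta(\ell)$ is the logarithm of the slope of the chord of $h_{e^{-y},0}$ over $[X(\ell),X(\ell+\delta)]$. Since $h_{e^{-y},0}$ is concave and strictly increasing, this difference is nonincreasing in $\ell$. For the same reason, $j_\delta(\ell)\coloneqq k_\delta(\ell+d)-k_\delta(\ell)$ is bounded on compact sets, uniformly in $\delta$.

For $\epsilon\in(0,1]$, let $\Delta(\ell)\coloneqq k_\delta(\ell+\epsilon)-k_\delta(\ell)$. The monotonicity just shown gives $\Delta(\ell+y)\le\Delta(\ell)\le\Delta(\ell-y)$ for $y\ge d$. Averaging over $y\in[d,2d]$ and using $\int_a^{a+d}\Delta=\int_a^{a+\epsilon}j_\delta$, we obtain
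\begin{equation*}
\frac1d\int_{\ell+d}^{\ell+d+\epsilon}j_\delta\le k_\delta(\ell+\epsilon)-k_\delta(\ell)\le\frac1d\int_{\ell-2d}^{\ell-2d+\epsilon}j_\delta.
\end{equation*}
Hence the functions $k_\delta$ are Lipschitz on compact sets, uniformly in $\delta$. For $a<a'$ we have $\int_a^{a'}e^{k_\delta}\to X(a')-X(a)\in(0,\infty)$ as $\delta\downarrow0$, so they also remain locally bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a locally Lipschitz function $k$, and $X'=e^k$. Therefore $\phi=\exp(-X^{-1})$ has a negative and locally Lipschitz derivative.

Now let $x$ and $z$ be points where $\phi''$ exists. For small $p>0$, put $r=\phi(z)-p\phi(x)>0$. Then $h_{p,r}(x)=z$, and $h_{p,r}''(x)\le0$ reads
\begin{equation*}
p\,\phi''(z)\phi'(x)^2\le\phi'(z)^2\phi''(x).
\end{equation*}
Letting $p\downarrow0$ gives $\phi''(x)\ge0$. If $\phi''(z)>0$ for some $z$, then $\phi''(x)>0$ for every such $x$, and $u$ is regular. Otherwise $\phi'$ is constant and $u$ is quadratic.
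\end{proof}

\begin{lem}[Finite-dimensional aggregator]\label{lem:agg}
Let $u$ be regular, let $f$ be twice continuously differentiable with $f'>0$, and let $0<\lambda<\infty$. The following statements are equivalent.
\begin{enumerate}
\item\label{item:a1} The function $f$ passes the two-state test at $\lambda$.
\item\label{item:a2} Inequality \eqref{eq:bound} holds with $\lambda$ in place of $\Lambda$.
\item\label{item:a3} The function $f\circ\cA_p$ is concave on $C^N$ for all $N$ and all $p\in\R_{++}^N$ with $\sum p_n\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in C_0$, let
\begin{equation*}
\chi(z)\coloneqq\frac{1+\psi(z)f''(z)/f'(z)}{\Phi(\phi(z))},
\end{equation*}
so that \ref{item:a2} says $\chi(z)\le1/\Phi_\lambda(\phi(z))$. Suppose $x_1,\dots,x_N$ and $z=\cA_p(x)$ lie in $C_0$. For $v\in\R^N$, the derivatives of $G(s)\coloneqq\cA_p(x+vs)$ at $s=0$ satisfy
\begin{align*}
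\phi'(z)G'&=S_1\coloneqq\sum p_nv_n\phi'(x_n),\\
\phi''(z)(G')^2+\phi'(z)G''&=S_2\coloneqq\sum p_nv_n^2\phi''(x_n).
\end{align*}
Because $\phi'<0<f'$, it follows that
\begin{equation}
(f\circ G)''(0)\le0\iff\chi(z)S_1^2\le S_2. \label{eq:second}
\end{equation}

Assume \ref{item:a1} and fix $z\in C_0$. Take any representation $\phi(z)/\lambda=\pi m_1+(1-\pi)m_2$ as in \eqref{eq:hat}. Set $p=(\lambda\pi,\lambda(1-\pi))$, $x_n=\phi^{-1}(m_n)$, and $v_n=\psi(x_n)$. Then $S_2=-S_1=\sum p_n\Phi(m_n)$, so \eqref{eq:second} gives $\chi(z)\le1/\sum p_n\Phi(m_n)$. Taking the infimum over representations yields \ref{item:a2}.

Assume \ref{item:a2}, and let $\lambda'\coloneqq\sum p_n\le\lambda$. For $x$ and $z$ as above and $v\ne0$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation*}
\frac{S_1^2}{S_2}\le\sum p_n\Phi(\phi(x_n))\le\Phi_{\lambda'}(\phi(z))\le\Phi_\lambda(\phi(z)).
\end{equation*}
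By \eqref{eq:second}, the Hessian of $f\circ\cA_p$ is negative semidefinite at $x$. Almost every $x\in C^N$ is of this kind, because $\cA_p$ is continuously differentiable with positive partial derivatives. The gradient of $f\circ\cA_p$ is locally Lipschitz, so its mollifications have negative semidefinite Hessians everywhere. Passing to the limit proves \ref{item:a3}, which in turn contains \ref{item:a1}.
\end{proof}

\begin{lem}[Integral aggregator]\label{lem:int}
Let $f$ be continuous, and suppose $f\circ\cA_p$ is concave whenever $\sum p_n\le\Lambda$. Let $\nu$ be a nonzero $\sigma$-finite measure with mass at most $\Lambda$. Write $\cA_\nu(h)\coloneqq\phi^{-1}(\int\phi(h)\diff\nu)$ for measurable $C$-valued $h$ with $\phi(h)$ integrable. For any two such functions $h^0,h^1$ and $\alpha\in(0,1)$,
\begin{equation*}
f(\cA_\nu((1-\alpha)h^0+\alpha h^1))\ge(1-\alpha)f(\cA_\nu(h^0))+\alpha f(\cA_\nu(h^1)).
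\end{equation*}
\end{lem}

\begin{proof}
Put $\bar h=(1-\alpha)h^0+\alpha h^1$. Then $\phi(\bar h)\le\phi(h^0)+\phi(h^1)$ is integrable. The mean of an integrable random vector in $\R^3$ lies in the convex hull of its range. If $\nu$ is finite, there is therefore a finitely supported measure with the same mass and the same integrals of $\phi(h^0)$, $\phi(h^1)$, and $\phi(\bar h)$. For that measure the inequality holds by hypothesis. In general, restrict $\nu$ to an increasing sequence of sets of finite measure and use monotone convergence.
\end{proof}

\subsection{Main characterization theorems}\label{subsec:mainproof}

Let $a_t\coloneqq q_t(w_t-c_t)$ be the present value of saving. The budget and borrowing constraints become
\begin{equation}
a_0=w-c_0,\qquad a_t=a_{t-1}+q_t(Y_t-c_t),\qquad a_t\ge-q_tb_t. \label{eq:pv}
\end{equation}

\begin{lem}[Euler inequality]\label{lem:euler}
Let $\{c_t\}$ be optimal, and let $\{\xi_t\}_{t\ge1}$ be adapted and nonnegative with $\sum_t\xi_t\le1$. Then
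\begin{equation*}
\phi(c_0)\ge\E\sum_{t=1}^TM_t\xi_t\phi(c_t).
\end{equation*}
\end{lem}

\begin{proof}
For small $\epsilon>0$, lower $c_0$ by $\epsilon$. For $t\ge1$, raise $c_t$ by $\epsilon\xi_t/q_t$ if the result lies in $C$, and leave it unchanged otherwise. No $a_t$ falls, so the new plan is admissible. By optimality, the expected future gain is at most $u(c_0)-u(c_0-\epsilon)$. Divide by $\epsilon$, let $\epsilon\downarrow0$, and apply Fatou's lemma, using $B_t/q_t=M_t$.
\end{proof}

\begin{prop}[Sufficiency]\label{prop:suff}
Let $f:C\to\R$ be increasing and concave, and suppose $f\circ\cA_p$ is concave whenever $\sum p_n\le\Lambda$. Then $f\circ c$ is jointly concave in $(w,Y,b)$.
\end{prop}

\begin{proof}
Take $(w^i,Y^i,b^i)$ for $i=0,1$, and let $(w^\alpha,Y^\alpha,b^\alpha)$ be their average with weights $1-\alpha$ and $\alpha\in(0,1)$. Let $c_t^i$ and $a_t^i$ be optimal consumption and saving for $i=0,1,\alpha$. Put
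\begin{equation*}
\bar c_t\coloneqq(1-\alpha)c_t^0+\alpha c_t^1,\qquad\bar a_t\coloneqq(1-\alpha)a_t^0+\alpha a_t^1.
\end{equation*}
Note that $\bar a_t\ge-q_tb_t^\alpha$. If $c_0^\alpha\ge\bar c_0$, the claim follows because $f$ is increasing and concave. Suppose therefore that $\delta\coloneqq\bar c_0-c_0^\alpha>0$.

By \eqref{eq:pv}, the extra saving $D_t\coloneqq a_t^\alpha-\bar a_t$ satisfies $D_0=\delta$ and $D_{t-1}-D_t=q_t(c_t^\alpha-\bar c_t)$. Define
\begin{equation*}
\zeta_t\coloneqq\frac1\delta\min_{0\le j\le t}D_j^+,\qquad\xi_t\coloneqq\zeta_{t-1}-\zeta_t.
\end{equation*}
Thus $\xi_t$ is the fraction of the initial extra saving that is first spent at date $t$. It is adapted and nonnegative, and $\sum_t\xi_t\le1$. Define a $\sigma$-finite measure $\nu$ on pairs of future dates and states by $\int h\diff\nu\coloneqq\E\sum_{t\ge1}M_t\xi_th_t$.

I first bound its mass. For $r\in(0,1)$, the stopping time $\sigma_r\coloneqq\inf\{t:\zeta_t\le r\}$ is at least $1$, and $\xi_t$ is the Lebesgue measure of $\{r:\sigma_r=t\}$. Hence for every finite $n\le T$,
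\begin{equation*}
\E\sum_{t=1}^nM_t\xi_t\le\int_0^1\E M_{\min\{\sigma_r,n\}}\diff r\le\Lambda.
\end{equation*}
So $\nu$ has mass at most $\Lambda$. Lemma~\ref{lem:euler} gives
\begin{equation}
\int\phi(c^i)\diff\nu\le\phi(c_0^i),\qquad i=0,1. \label{eq:E1}
\end{equation}
In particular, $\int\phi(\bar c)\diff\nu<\infty$.

I next derive an opposite inequality for problem $\alpha$. For $0<\epsilon\le\delta$, consider the plan
\begin{equation*}
\tilde c_0\coloneqq c_0^\alpha+\epsilon,\qquad\tilde c_t\coloneqq c_t^\alpha-\epsilon\xi_t/q_t\quad(t\ge1).
\end{equation*}
Its saving is $a_t^\alpha-\epsilon\zeta_t$. This equals $a_t^\alpha$ if $\zeta_t=0$. If $\zeta_t>0$, it is at least $\bar a_t$, because $\epsilon\zeta_t\le D_t$. In both cases the borrowing constraint holds. If $\xi_t>0$, then $\delta\zeta_{t-1}\le D_{t-1}$ and $\delta\zeta_t=D_t^+\ge D_t$, so
\begin{equation*}
\epsilon\xi_t\le D_{t-1}-D_t=q_t(c_t^\alpha-\bar c_t).
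\end{equation*}
Thus $\bar c_t\le\tilde c_t\le c_t^\alpha$ whenever $\xi_t>0$. It follows that $\tilde c_t\in C$ and that the discounted utility loss at date $t\ge1$ is at most $\epsilon M_t\xi_t\phi(\bar c_t)$. The plan is therefore admissible, and optimality of $c^\alpha$ gives $u(c_0^\alpha+\epsilon)-u(c_0^\alpha)\le\epsilon\int\phi(\bar c)\diff\nu$. Letting $\epsilon\downarrow0$ yields
\begin{equation}
\phi(c_0^\alpha)\le\int\phi(\bar c)\diff\nu. \label{eq:E2}
\end{equation}

In particular, $\nu\ne0$. Applying \eqref{eq:E2}, Lemma~\ref{lem:int}, and \eqref{eq:E1} in turn, we obtain
\begin{align*}
f(c_0^\alpha)\ge f(\cA_\nu(\bar c))&\ge(1-\alpha)f(\cA_\nu(c^0))+\alpha f(\cA_\nu(c^1))\\
&\ge(1-\alpha)f(c_0^0)+\alpha f(c_0^1).\qedhere
\end{align*}
\end{proof}

\begin{prop}[Necessity]\label{prop:nec}
Let $f:C\to\R$ be continuous, and suppose $f\circ c$ is concave in wealth in every problem in $\OS(M)$. Let $\sigma$ be a bounded stopping time with $1\le\sigma\le T$. If $\sigma\equiv1$ or $u$ is regular, then $f$ passes the two-state test at $\E M_\sigma$. When $C=(0,\infty)$, only problems with $b=0$ are needed.
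\end{prop}

\begin{proof}
Fix $x\in C^2$ and $p,v\in\R_{++}^2$ with $p_1+p_2=\E M_\sigma$. Let $I$ be a compact interval in the domain of $G(s)\coloneqq\cA_p(x+vs)$. I show that $f\circ G$ is concave on $I$. By moving $x$ along the line, we may assume $I\subset(0,\infty)$. Choose a compact interval $K\subset C$ whose interior contains $x_j+v_js$ for $j=1,2$ and all $s\in I$, and let $\bar k\coloneqq\max K$. Let the coin toss $J$ equal $j$ with probability $p_j/\E M_\sigma$, and include it in $\cF_t$ for $t\ge1$.

\medskip
\noindent\emph{Step 1: the problem.} Let $\mathcal Z$ be the set of $\cF_\sigma$-measurable random variables with values in $K$. It is complete under the essential supremum norm $\|\cdot\|$. For $Z\in\mathcal Z$, define an adapted plan by
\begin{equation*}
c_t(Z)\coloneqq\phi^{-1}(\mu_t/M_t),\qquad
\mu_t\coloneqq\begin{cases}\E_t[M_\sigma\phi(Z)]&\text{if }t\le\sigma,\\ M_\sigma\phi(\bar k)&\text{if }t>\sigma.\end{cases}
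\end{equation*}
Then $c_\sigma(Z)=Z$, and consumption after $\sigma$ does not depend on $Z$. For $t<\sigma$, the ratio $\mu_t/M_t$ lies in the compact interval $(\E_t[M_\sigma]/M_t)\phi(K)$. Hence there is a finite adapted process $H_t\ge1$ such that, for all $Z,Z'\in\mathcal Z$ and all $t\ge1$ with $t\ne\sigma$,
\begin{equation*}
|c_t(Z)|\le H_t,\qquad M_t|u(c_t(Z))|\le H_t,\qquad|c_t(Z)-c_t(Z')|\le H_t\|Z-Z'\|.
\end{equation*}
The last bound is trivial if $\sigma\equiv1$. If $u$ is regular, it holds because $\phi$ and $\phi^{-1}$ are continuously differentiable.

For $\eta>0$, set $q_0=1$ and, for $t\ge1$,
\begin{equation*}
(q_t,Y_t)\coloneqq\begin{cases}(2^{-t}/H_t,\,0)&\text{if }t<\sigma,\\(1/(\eta v_J),\,x_J)&\text{if }t=\sigma,\\(2^{-t}/H_t,\,c_t)&\text{if }t>\sigma.\end{cases}
\end{equation*}
Let $R_t=q_{t-1}/q_t$, $B_t=M_tq_t$, $\beta_t=B_t/B_{t-1}$, and $b_t=0$. The cumulative discounted return is $M$. If $C=(0,\infty)$, income is nonnegative and the problem belongs to $\OS(M)$.

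For other $C$, the problem is equivalent to one in $\OS(M)$. Since $\sigma$ is bounded, $q_t|Y_t|\le A2^{-t}$ for some constant $A$. Put $d_t=A2^{-t}$ for $t<T$, and $d_T=0$ if $T<\infty$. Replace $w$, $q_tY_t$, and $q_tb_t$ by $w-d_0$, $q_tY_t+d_{t-1}-d_t\ge0$, and $d_t$. By \eqref{eq:pv}, the set of feasible consumption plans is unchanged. In either case, $f\circ c$ is concave in the problem constructed above.

\medskip
\noindent\emph{Step 2: a feasible plan.} For $s\in I$, consider the map
\begin{equation*}
Z\mapsto x_J+v_J\Bigl(s-\eta\sum_{1\le t<\sigma}q_tc_t(Z)\Bigr).
\end{equation*}
The sum is at most $1$ in absolute value and is $1$-Lipschitz in $Z$. For small $\eta$, uniformly in $s\in I$, the map is therefore a contraction of $\mathcal Z$ into itself. Let $Z$ be its fixed point, write $c_t=c_t(Z)$, and set $w_\eta(s)\coloneqq c_0+s/\eta$. At this wealth, \eqref{eq:pv} gives $a_t\ge s/\eta-1>0$ for $t<\sigma$ when $\eta$ is small. The fixed point equation gives $a_t=0$ for $t\ge\sigma$. The plan is thus feasible. Moreover, $\E\sum_tB_t|u(c_t)|<\infty$ by the choice of $q_t$ and because $\E M_\sigma<\infty$.

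\medskip
\noindent\emph{Step 3: optimality.} Let $\{\tilde c_t\}$ be any admissible plan from the same wealth, with saving $\tilde a_t\ge0$. Put $\Delta_t\coloneqq\tilde a_t-a_t$ and $\Delta_{-1}\coloneqq0$. For any integer $n$ with $\sigma\le n\le T$, concavity of $u$ and summation by parts give
\begin{align*}
\sum_{t=0}^nB_t(u(\tilde c_t)-u(c_t))&\le\sum_{t=0}^n\mu_t(\Delta_{t-1}-\Delta_t)\\
&=\sum_{t=0}^{n-1}(\mu_{t+1}-\mu_t)\Delta_t-\mu_n\Delta_n
\le\sum_{t<\sigma}(\mu_{t+1}-\mu_t)\Delta_t.
\end{align*}
The last inequality holds because $\Delta_t\ge0$ and $\mu_{t+1}\le\mu_t$ for $t\ge\sigma$. The final sum is the terminal value of a transform of the martingale $\E_t[M_\sigma\phi(Z)]$, and the display shows that its negative part is integrable. A finite-horizon martingale transform that starts at zero and has this property is a martingale \citep{JacodShiryaev1998}. Its expectation is therefore zero. Taking $n=T$, or letting $n\to\infty$ if $T=\infty$, shows that $\{c_t\}$ is optimal.

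\medskip
\noindent\emph{Step 4: the limit.} As $\eta\downarrow0$, we have $\|Z-(x_J+v_Js)\|\to0$. Since $J$ is independent of $M_\sigma$,
\begin{equation*}
c(w_\eta(s))=\phi^{-1}(\E[M_\sigma\phi(Z)])\to G(s),\qquad\eta w_\eta(s)\to s.
\end{equation*}
Take $s_1<s_2<s_3$ in $I$. For small $\eta$, the wealth levels $w_\eta(s_i)$ are in the same order, and the ratio of their gaps converges to that of the $s_i$. The concavity inequality for $f\circ c$ at these levels thus converges to the concavity inequality for $f\circ G$ at $s_1,s_2,s_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
If \eqref{eq:bound} holds, it also holds with $\Lambda$ replaced by any finite $\lambda\le\Lambda$, because $\Phi_\lambda$ is nondecreasing in $\lambda$. Lemma~\ref{lem:agg} and Proposition~\ref{prop:suff} then give joint concavity of $f\circ c$. Conversely, suppose $f\circ c$ is always concave in wealth. By Proposition~\ref{prop:nec} and Lemma~\ref{lem:agg}, \eqref{eq:bound} holds with $\E M_\sigma$ in place of $\Lambda$ for every bounded stopping time with $1\le\sigma\le T$. Let $\E M_\sigma$ increase to $\Lambda$.
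\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u$ is regular, then $\Lambda\le\lambda^*(u)$ is equivalent to $\Phi_\Lambda\le\Phi$. This is \eqref{eq:bound} for $f(x)=x$, so the equivalence follows from Theorem~\ref{thm:bound}. If $u$ is quadratic, every $\cA_p$ is affine. Proposition~\ref{prop:suff} then gives \ref{item:joint}, so all three statements hold.

If $u$ is neither regular nor quadratic, then \ref{item:crit} fails because $\Lambda>0$. Statement \ref{item:w}, and hence \ref{item:joint}, fails by Lemma~\ref{lem:reg} and Proposition~\ref{prop:nec} with $\sigma\equiv1$. The claim for $C=(0,\infty)$ follows from the last sentence of Proposition~\ref{prop:nec}.
\end{proof}

\subsection{Threshold values and the test problem}

\begin{proof}[Proof of Proposition~\ref{prop:values} and Corollary~\ref{cor:exact}]
It suffices to consider regular $u$. We have $\lambda^*(u)\ge1$ if and only if $\Phi=\hat\Phi$ on $\phi(C_0)$. In that case $\phi''$ agrees almost everywhere with the continuous function $(\phi')^2/\hat\Phi(\phi)$. Since $\phi'$ is locally Lipschitz, $u$ is three times continuously differentiable. For such $u$ with $u''<0<u'''$, the function $\Phi$ is concave if and only if $\psi$ is concave \citep[Appendix~A.1]{Toda2026}. Indeed, $\Phi(\phi(x))=-\phi'(x)\psi(x)$. If either function is concave, both are locally Lipschitz and $\Phi'(\phi(x))=1-\psi'(x)$ almost everywhere, and $\phi$ is decreasing. This proves \ref{item:one}.

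If $\lambda^*(u)>1$, then $\Phi=\hat\Phi$ and $\lambda\Phi(m/\lambda)\le\Phi(m)$ for some $\lambda>1$ and all $m>0$. The nonincreasing function $\Phi(m)/m$ is then constant on every interval $[m/\lambda,m]$, and hence constant. Since
\begin{equation*}
\left(-\frac{u'}{u''}\right)'=\frac{\phi}{\Phi(\phi)}-1,
\end{equation*}
$u$ is HARA. Conversely, if $u$ is regular and HARA, the same identity shows that $\Phi$ is proportional to $m$. Then $\Phi_\lambda=\Phi$ for all $\lambda$, which proves \ref{item:inf}.

Under the hypotheses of Corollary~\ref{cor:exact}, the two parts give $\lambda^*(u)=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
A positive concave function on $(0,\infty)$ satisfies $c(w)\ge c(1)w$ for $w\le1$. Without income or borrowing, \eqref{eq:pv} gives $c_t\le w/q_t$. Let $\sigma$ be a bounded stopping time with $1\le\sigma\le T$, and let $\xi_t$ be the indicator of $\{\sigma=t\}$. Lemma~\ref{lem:euler} yields, for $w\le1$,
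\begin{equation*}
\phi(c(1)w)\ge\phi(c(w))\ge\E[M_\sigma\phi(c_\sigma)]\ge\E[M_\sigma\phi(w/q_\sigma)].
\end{equation*}
Divide by $\phi(w)$ and let $w\downarrow0$. Fatou's lemma gives $1\ge\E M_\sigma$.
\end{proof}

\end{document}
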